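\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=33truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of the continuity of the growth rate]{A short proof of the continuity of the growth rate on the space of Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yukita proved that the growth rate is continuous on the space of Coxeter systems of a given rank, generalizing theorems of Floyd and Kolpakov on hyperbolic Coxeter polygons and polyhedra.
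In this paper, we give a short proof of Yukita's theorem: a discontinuity would force the rational function in Steinberg's formula to vanish on a whole interval.
The proof uses no classification of Coxeter groups, no monotonicity of growth rates, and no complex analysis.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{$n$-marked group} is a group $G$ together with an ordered generating set $S=(s_1,\dots,s_n)$.
These pairs form Grigorchuk's space $\Gn$, in which two marked groups are close when they satisfy the same relations up to a large length \cite{Grigorchuk}.
If $s_{(G,S)}(m)$ counts the elements of word length at most $m$, then the \textit{growth rate} of $(G,S)$ is
\begin{equation*}
\omega(G,S)=\lim_{m\to\infty}s_{(G,S)}(m)^{1/m}.
\end{equation*}

The pair $(G,S)$ is a \textit{Coxeter system of rank $n$} when
\begin{equation*}
G=\langle s_1,\dots,s_n\mid (s_is_j)^{m_{ij}}=1\text{ whenever }m_{ij}<\infty\rangle
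\end{equation*}
for a \textit{Coxeter matrix} $(m_{ij})$, that is, a symmetric matrix with $m_{ii}=1$ and $m_{ij}\in\{2,3,\dots,\infty\}$ for $i\neq j$.
These systems form a subspace $\Cn$ of $\Gn$.
The purpose of this paper is to give a new proof of the following result (see Section \ref{sec:3}).

\begin{theo*}[Yukita \cite{Yukita2024}]
For every $n$, the function $\omega:\Cn\to\R$ is continuous.
\end{theo*}

The first cases came from hyperbolic geometry.
Floyd treated convergent sequences of Coxeter polygons \cite{Floyd}, and Kolpakov treated $3$-dimensional Coxeter polyhedra in which an edge contracts to an ideal vertex \cite{Kolpakov}.

Yukita's proof of the general case starts from Steinberg's formula, which expresses the reciprocal of the growth series as a rational function $F$.
He first shows that the finite and affine systems form an open and closed set, using Gram matrices, de la Harpe's theorem on the remaining systems \cite{Harpe}, and Terragni's monotonicity theorem \cite{Terragni}.
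Outside this set, he replaces the infinite entries of the Coxeter matrix by an integer $l$.
The classification of finite Coxeter groups and Solomon's formula \cite{Solomon} show that the resulting rational functions converge normally to $F$ on the unit disk as $l\to\infty$.
Hurwitz's theorem then controls their zeros, and monotonicity extends the conclusion to arbitrary sequences.
His recent generalization to Dyer systems \cite{Yukita2026} also goes through monotonicity, normal convergence and Hurwitz's theorem.
We know of no other proof.

From this earlier work we keep the idea of passing to the limit in Steinberg's formula.
All the other steps are replaced by one observation about arbitrary marked groups: if the growth series of the limit diverges at $t>0$, then the growth series of the approximating groups tend to infinity at $t$.
We use it twice.
Applied to parabolic subgroups at $t^{-1}>1$, it shows that $F(t)$ depends continuously on the Coxeter system.
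Applied to the whole group at $t<1$, it shows that $F$ vanishes on any interval over which the radius of convergence jumps.
A nonzero rational function has no such interval of zeros.

The only facts that we quote about Coxeter groups for this proof are the textbook properties of shortest coset representatives and longest elements in Lemma \ref{lem:standard}.
The results of Floyd and Kolpakov are recovered in Section \ref{sec:4}.

\section{Marked groups and their growth series}\label{sec:2}

In this section, we fix notation and prove one elementary lemma on limits of marked groups.
Background can be found in \cite{ChampetierGuirardel, Grigorchuk}.

\begin{defi}
A \textit{relation} of an $n$-marked group $(G,S)$ is an element of the free group on $x_1,\dots,x_n$ that becomes trivial under the substitution $x_i\mapsto s_i$.
Identifying marked groups with the same relations, we obtain the set $\Gn$.
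It is a metric space: two distinct points are at distance $e^{-R}$, where $R$ is the largest integer such that they have the same relations of length at most $R$.
\end{defi}

\begin{defi}
For $x\in G$, let $\abs{x}_S$ be the length of a shortest word in $S\cup S^{-1}$ representing $x$.
Let $a_{(G,S)}(m)$ and $s_{(G,S)}(m)$ count the elements with $\abs{x}_S=m$ and with $\abs{x}_S\leq m$, respectively.
For a real number $t>0$, the \textit{growth series} is
\begin{equation*}
f_{(G,S)}(t)=\sum_{x\in G}t^{\abs{x}_S}=\sum_{m\geq0}a_{(G,S)}(m)\,t^m\in[1,\infty].
\end{equation*}
\end{defi}

Throughout the paper, $f_{(G,S)}(t)$ is the actual sum of this series, never an analytic continuation, and we put $1/\infty=0$.

The sequence $s_{(G,S)}(m)$ is submultiplicative, so Fekete's lemma gives
\begin{equation}\label{eq:fekete}
\omega(G,S)=\inf_{m\geq1}s_{(G,S)}(m)^{1/m}\geq1.
\end{equation}
For $0<t<1$ and every $m$ we have $s_{(G,S)}(m)\,t^m\leq f_{(G,S)}(t)\leq\sum_{j\geq0}s_{(G,S)}(j)\,t^j$.
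Hence
\begin{equation}\label{eq:radius}
\begin{cases}
f_{(G,S)}(t)<\infty & \text{if } 0<t<\omega(G,S)^{-1},\\
f_{(G,S)}(t)=\infty & \text{if } \omega(G,S)^{-1}<t<1.
\end{cases}
\end{equation}

Part (i) of the next lemma is the well-known upper semicontinuity of the growth rate.

\begin{lem}\label{lem:limit}
Let $(G_k,S_k)$ converge to $(G,S)$ in $\Gn$, and let $t>0$.
\begin{itemize}
\item[(i)] We have $\limsup_{k\to\infty}\omega(G_k,S_k)\leq\omega(G,S)$.
\item[(ii)] If $f_{(G,S)}(t)=\infty$, then $1/f_{(G_k,S_k)}(t)\to0$.
\item[(iii)] If $t\geq1$, then $1/f_{(G_k,S_k)}(t)\to1/f_{(G,S)}(t)$.
\end{itemize}
\end{lem}

\begin{proof}
The relations of length at most $2m$ decide which words of length at most $m$ represent the same element.
Thus, for each fixed $m$ and all large $k$,
\begin{equation}\label{eq:spheres}
a_{(G_k,S_k)}(j)=a_{(G,S)}(j)\qquad(0\leq j\leq m).
\end{equation}

(i) By \eqref{eq:fekete} and \eqref{eq:spheres}, $\limsup_k\omega(G_k,S_k)\leq s_{(G,S)}(m)^{1/m}$ for every $m\geq1$.
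Take the infimum over $m$.

(ii) By \eqref{eq:spheres}, $\liminf_k f_{(G_k,S_k)}(t)$ is at least every partial sum of $f_{(G,S)}(t)$, so it is infinite.

(iii) If $G$ is infinite, then $f_{(G,S)}(t)=\infty$ because $t\geq1$, and (ii) applies.
If $G$ is finite, choose $m$ with $a_{(G,S)}(m)=0$.
By \eqref{eq:spheres}, for large $k$ the group $G_k$ has no element of length $m$, hence none of greater length, and $f_{(G_k,S_k)}=f_{(G,S)}$.
\end{proof}

\section{The growth rates of Coxeter systems}\label{sec:3}

In this section, we state Steinberg's formula in the form that we need and then prove the theorem.
For a Coxeter system $(G,S)$ of rank $n$, we abbreviate $\abs{x}_S$ to $\abs{x}$ and write $D(x)=\{i : \abs{xs_i}<\abs{x}\}$ for the descent set of $x\in G$.

\begin{defi}
For $I\subset\{1,\dots,n\}$, the \textit{parabolic subgroup} $G_I$ is the subgroup generated by $S_I=(s_i)_{i\in I}$.
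For $0<t<1$, we set
\begin{equation}\label{eq:F}
F_{(G,S)}(t)=\sum_{I\subset\{1,\dots,n\}}\frac{(-1)^{\#I}}{f_{(G_I,S_I)}(t^{-1})}.
\end{equation}
\end{defi}

The sum runs over all $2^n$ subsets, so its index set is the same for every point of $\Cn$.
If $G_I$ is infinite, the corresponding term is zero on $(0,1)$.
If $G_I$ is finite, the denominator is a nonzero polynomial in $t^{-1}$.
Therefore $F_{(G,S)}$ is a rational function on $(0,1)$.

\begin{lem}[{\cite[Sections 2.3 and 2.4]{BjornerBrenti}}]\label{lem:standard}
Let $(G,S)\in\Cn$ and $I\subset\{1,\dots,n\}$.
\begin{itemize}
\item[(i)] The word lengths with respect to $S_I$ and $S$ agree on $G_I$.
Every left coset of $G_I$ contains an element $y$ such that $\abs{yu}=\abs{y}+\abs{u}$ for all $u\in G_I$.
\item[(ii)] An element $w\in G_I$ with $I\subset D(w)$ exists if and only if $G_I$ is finite.
It is then unique, and $\abs{wu}=\abs{w}-\abs{u}$ for all $u\in G_I$.
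\end{itemize}
\end{lem}

The following formula and its proof by inclusion--exclusion are classical (see \cite[Chapter 17]{Davis}).
We include the proof for completeness.

\begin{theo}[Steinberg's formula \cite{Steinberg}]\label{theo:Steinberg}
If $(G,S)\in\Cn$ and $0<t<\omega(G,S)^{-1}$, then
\begin{equation*}
F_{(G,S)}(t)=\frac{1}{f_{(G,S)}(t)}>0.
\end{equation*}
\end{theo}

\begin{proof}
By \eqref{eq:radius}, $f_{(G,S)}(t)$ is finite.
We claim that for every $I$,
\begin{equation}\label{eq:descent}
\sum_{x\in G,\ I\subset D(x)}t^{\abs{x}}=\frac{f_{(G,S)}(t)}{f_{(G_I,S_I)}(t^{-1})}.
\end{equation}
Consider a coset $yG_I$, with $y$ as in Lemma \ref{lem:standard}(i).
For $u\in G_I$, we have $I\subset D(yu)$ if and only if $I\subset D(u)$.
Now apply Lemma \ref{lem:standard}(ii).
If $G_I$ is infinite, both sides of \eqref{eq:descent} are zero.
If $G_I$ is finite, the coset contains exactly one element $x=yw$ with $I\subset D(x)$, and $\abs{xu}=\abs{x}-\abs{u}$ for all $u\in G_I$.
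So the coset contributes $t^{\abs{x}}f_{(G_I,S_I)}(t^{-1})$ to $f_{(G,S)}(t)$, and summing over the cosets gives \eqref{eq:descent}.

Multiply \eqref{eq:descent} by $(-1)^{\#I}$ and sum over $I$.
On the left, the terms of $x$ cancel unless $D(x)=\emptyset$, that is, unless $x$ is the identity.
We obtain $1=f_{(G,S)}(t)F_{(G,S)}(t)$.
\end{proof}

\begin{theo}\label{theo:main}
For every $n$, the function $\omega:\Cn\to\R$ is continuous.
\end{theo}

\begin{proof}
Let $(G_k,S_k)$ converge to $(G,S)$ in $\Cn$.
The relations of $(G_I,S_I)$ are the relations of $(G,S)$ that involve only the letters $x_i$ with $i\in I$, and likewise for $G_k$.
Hence $((G_k)_I,(S_k)_I)$ converges to $(G_I,S_I)$ for every $I$.
Applying Lemma \ref{lem:limit}(iii) at the point $t^{-1}$ to each term of \eqref{eq:F}, we get
\begin{equation}\label{eq:pointwise}
\lim_{k\to\infty}F_{(G_k,S_k)}(t)=F_{(G,S)}(t)\qquad(0<t<1).
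\end{equation}

Suppose that $\omega(G_k,S_k)$ does not tend to $\omega(G,S)$.
By Lemma \ref{lem:limit}(i), this means that $\liminf_k\omega(G_k,S_k)<\omega(G,S)$.
After passing to a subsequence, there is a number $r$ with
\begin{equation*}
\omega(G,S)^{-1}<r\leq\omega(G_k,S_k)^{-1}\leq1\qquad\text{for all }k.
\end{equation*}
Take any $t$ with $\omega(G,S)^{-1}<t<r$.
Then $f_{(G,S)}(t)=\infty$ by \eqref{eq:radius}.
Using \eqref{eq:pointwise}, Theorem \ref{theo:Steinberg} for $(G_k,S_k)$, and Lemma \ref{lem:limit}(ii), in this order, we find
\begin{equation*}
F_{(G,S)}(t)=\lim_{k\to\infty}F_{(G_k,S_k)}(t)=\lim_{k\to\infty}\frac{1}{f_{(G_k,S_k)}(t)}=0.
\end{equation*}
Thus the rational function $F_{(G,S)}$ vanishes on a nonempty open interval, and hence identically.
But it is positive for small $t>0$ by Theorem \ref{theo:Steinberg}, a contradiction.
\end{proof}

\section{An application to hyperbolic Coxeter polyhedra}\label{sec:4}

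In this section, we restate Theorem \ref{theo:main} in terms of Coxeter matrices and, following \cite{Yukita2024}, read off the results of Floyd and Kolpakov.
Nothing here is used in the proof above.

\subsection{The growth rates along convergent sequences of Coxeter matrices}

\begin{cor}\label{cor:matrices}
Let $(G_k,S_k)$ and $(G,S)$ be Coxeter systems of rank $n$ with Coxeter matrices $(m_{ij}(k))$ and $(m_{ij})$.
If $m_{ij}(k)\to m_{ij}$ in $\N\cup\{\infty\}$ for all $i,j$, then $\omega(G_k,S_k)\to\omega(G,S)$.
\end{cor}

\begin{proof}
By Tits' solution of the word problem \cite[Theorem 3.3.1]{BjornerBrenti}, a word in $S$ represents the identity if and only if it can be turned into the empty word by moves of two kinds: deleting a subword $s_is_i$, and replacing an alternating subword $s_is_js_i\cdots$ of length $m_{ij}$ by the alternating word $s_js_is_j\cdots$ of the same length.
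No move increases length.
So the relations of length at most $R$ depend only on the numbers $\min(m_{ij},R+1)$.
For large $k$, these numbers are the same for $(G_k,S_k)$ and $(G,S)$.
Thus $(G_k,S_k)\to(G,S)$, and Theorem \ref{theo:main} applies.
\end{proof}

\subsection{The growth rates of hyperbolic Coxeter polygons and polyhedra}

Let $P$ be a hyperbolic polyhedron with $n$ numbered facets, all of whose dihedral angles are integer submultiples of $\pi$.
The reflections in the facets form a Coxeter system of rank $n$.
Its matrix has $m_{ij}=m$ when the $i$-th and $j$-th facets meet at the angle $\pi/m$, and $m_{ij}=\infty$ when they are not adjacent \cite{Vinberg}.

In Floyd's setting \cite{Floyd}, we have $n$-gons with angles $\pi/a_1(k),\dots,\pi/a_n(k)$ and a limiting $n$-gon with angles $\pi/a_1,\dots,\pi/a_n$, where $a_i(k)\to a_i$ in $\N\cup\{\infty\}$.
In Kolpakov's setting \cite{Kolpakov}, one edge of a $3$-dimensional polyhedron has the angle $\pi/k$ and contracts to an ideal vertex as $k\to\infty$, while the other angles stay fixed.
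In both settings the Coxeter matrices converge entrywise to that of the limit, so the growth rates converge by Corollary \ref{cor:matrices}.

\begin{thebibliography}{99}

\bibitem{BjornerBrenti}
A.~Bj\"orner and F.~Brenti,
\textit{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{ChampetierGuirardel}
C.~Champetier and V.~Guirardel,
Limit groups as limits of free groups,
\textit{Israel J. Math.} \textbf{146} (2005), 1--75.

\bibitem{Davis}
M.~W.~Davis,
\textit{The geometry and topology of Coxeter groups},
Princeton University Press, Princeton, 2008.

\bibitem{Floyd}
W.~J.~Floyd,
Growth of planar Coxeter groups, P.V. numbers, and Salem numbers,
\textit{Math. Ann.} \textbf{293} (1992), 475--483.

\bibitem{Grigorchuk}
R.~I.~Grigorchuk,
Degrees of growth of finitely generated groups and the theory of invariant means,
\textit{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{48} (1984), 939--985.

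\bibitem{Harpe}
P.~de la Harpe,
Groupes de Coxeter infinis non affines,
\textit{Exposition. Math.} \textbf{5} (1987), 91--96.

\bibitem{Kolpakov}
A.~Kolpakov,
Deformation of finite-volume hyperbolic Coxeter polyhedra, limiting growth rates and Pisot numbers,
\textit{European J. Combin.} \textbf{33} (2012), 1709--1724.

\bibitem{Solomon}
L.~Solomon,
The orders of the finite Chevalley groups,
\textit{J. Algebra} \textbf{3} (1966), 376--393.

\bibitem{Steinberg}
R.~Steinberg,
\textit{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80, 1968.

\bibitem{Terragni}
T.~Terragni,
On the growth of a Coxeter group,
\textit{Groups Geom. Dyn.} \textbf{10} (2016), 601--618.

\bibitem{Vinberg}
E.~B.~Vinberg,
Hyperbolic reflection groups,
\textit{Russian Math. Surveys} \textbf{40} (1985), 31--75.

\bibitem{Yukita2024}
T.~Yukita,
On the continuity of the growth rate on the space of Coxeter systems,
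\textit{Groups Geom. Dyn.} \textbf{18} (2024), 109--126.
Our account of the proof follows the version arXiv:2011.09953.

\bibitem{Yukita2026}
T.~Yukita,
The space of marked Dyer systems, monotonicity, and continuity of growth rates,
preprint (2026), arXiv:2602.15518.

\end{thebibliography}

\end{document}
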